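\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Frob}{\mathrm{Frob}}
\begin{document}
\title[Hom and pro-$p$ versions for number fields]
{Hom and pro-$p$ versions of the number field analogue of the Grothendieck conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The constant field extension of a function field over a finite field is generated by roots of unity. It therefore has a counterpart for a number field $k$, namely $\tilde k:=k(\mu_\infty)$. Write $L(E)$ for the maximal unramified extension of an algebraic extension $E$ of $\Q$. In the exact sequence
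\[
1\longrightarrow\Gal(L(\tilde k)/\tilde k)\longrightarrow\Gal(L(\tilde k)/k)\longrightarrow\Gal(\tilde k/k)\longrightarrow1,
\]
the middle term plays the part of the fundamental group of a projective curve over a finite field, and the left term that of its geometric fundamental group. Tamagawa \cite{Tam} and Mochizuki \cite{Moc07} proved that a hyperbolic curve over a finite field is determined by its fundamental group, and Ozaki carried this over to number fields.

In this paper number fields have finite degree, and homomorphisms of profinite groups are continuous. Let $\Omega_i$ be a Galois extension of a number field $k_i$ ($i=1,2$). We say that a field embedding $\tau:\Omega_2\to\Omega_1$ \emph{induces} a homomorphism $\varphi:\Gal(\Omega_1/k_1)\to\Gal(\Omega_2/k_2)$ if
\[
g\circ\tau=\tau\circ\varphi(g)\qquad\text{for all }g\in\Gal(\Omega_1/k_1).
\]
This forces $\tau(k_2)\subseteq k_1$. Conversely, every embedding with $\tau(k_2)\subseteq k_1$ induces an open homomorphism.

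\begin{thmx}[Ozaki \cite{Oza}]
Every isomorphism $\Gal(L(\tilde k_1)/k_1)\simeq\Gal(L(\tilde k_2)/k_2)$ is induced by a unique field isomorphism.
\end{thmx}

For hyperbolic curves over $p$-adic fields, Mochizuki \cite{Moc99} proved a stronger kind of statement: isomorphisms are replaced by open homomorphisms over the Galois group of the base, and the geometric fundamental group by its maximal pro-$p$ quotient. For number fields, results of these two kinds are known when much more ramification is allowed.

\begin{thmx}[OpenAI \cite{OAI}]
If neither $\Omega_1$ nor $\Omega_2$ has a non-trivial abelian extension, then every open homomorphism $\Gal(\Omega_1/k_1)\to\Gal(\Omega_2/k_2)$ is induced by a unique field embedding.
\end{thmx}

This was conjectured by Uchida \cite{Uch81}. Hoshi \cite{Hos} had proved it for open homomorphisms compatible with the actions on $\mu_\infty$.

\begin{thmx}[Karshon--Shusterman \cite{KS}]
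If $\Omega_i$ is the maximal pro-$p$ extension of $\tilde k_i$, then every isomorphism $\Gal(\Omega_1/k_1)\simeq\Gal(\Omega_2/k_2)$ is induced by a unique field isomorphism.
\end{thmx}

In Theorems B and C, Frobenius elements act on infinite tame inertia groups through the norms of the primes. In $\Gal(L(\tilde k)/k)$ the decomposition groups are abelian and the tame inertia groups are finite, so this information is absent. Nevertheless, Theorem A extends to all open homomorphisms.

\begin{thm}\label{T1}
Let $k_1$ and $k_2$ be number fields. Every open homomorphism
\[
\Gal(L(\tilde k_1)/k_1)\longrightarrow\Gal(L(\tilde k_2)/k_2)
\]
is induced by a unique field embedding $L(\tilde k_2)\to L(\tilde k_1)$.
\end{thm}

For a prime number $p$, let $L_p(E)$ be the maximal unramified pro-$p$ extension of $E$. We call a field $\Omega$ \emph{$p$-saturated} if $\mu_\infty\subseteq\Omega$ and $L_p(\Omega)=\Omega$. The smallest $p$-saturated extension of $k$ is $L_p(\tilde k)$, and $\Gal(L_p(\tilde k)/k)$ corresponds to the geometrically pro-$p$ fundamental group. Theorem \ref{T1} is a special case of (3) below, while (1) is the pro-$p$ version of Theorem A.

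\begin{thm}\label{T2}
Let $\Omega_i/k_i$ be Galois extensions with $\mu_\infty\subseteq\Omega_i$. A homomorphism $\varphi:\Gal(\Omega_1/k_1)\to\Gal(\Omega_2/k_2)$ is induced by a unique field embedding in each of the following cases.

(1) $\Omega_2$ is $p$-saturated for one prime $p$, and $\varphi$ is an isomorphism.

(2) $\Omega_2$ is $p$-saturated for one prime $p$, and $\varphi$ is compatible with the actions on $\mu_\infty$. Here $\varphi$ is not assumed to be open.

(3) $\varphi$ is open, and there is a set $\Sigma$ of prime numbers of positive upper Dirichlet density such that, for each $l\in\Sigma$, the prime $l$ splits completely in $k_1$, the extension $\Omega_1/\tilde k_1$ is at most tamely ramified above $l$, and $\Omega_2$ is $l$-saturated.

In case (1), if $\Omega_1$ is also $p'$-saturated for some prime $p'$, then the embedding is an isomorphism and maps $k_2$ onto $k_1$.
\end{thm}

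\begin{rem}
Case (1) contains Theorems A and C, and case (2) contains Hoshi's theorem. Theorem A is recorded in \cite[Remark 1]{Oza} as the case of empty ramification sets of a conjecture in \cite{NSW}. Case (1) gives the same statement for the maximal extensions of $\tilde k_i$ unramified outside arbitrary sets of primes of $k_i$. Case (3) gives its Hom version when these sets are finite.
\end{rem}

We also determine how many steps of the geometric part are needed to recover $k$. For absolute Galois groups, this question was studied by Sa\"idi and Tamagawa \cite{ST}. Let $L^{(m)}(E)$ be the maximal unramified $m$-step solvable extension of $E$. Put $P=\Gal(L_p(E)/E)$ and $P_2=P^p[P,P]$, and let $E^{[p]}$ be the fixed field of $P_2^p[P_2,P]$. Thus $E^{[p]}\subseteq L^{(2)}(E)$, and $\Gal(E^{[p]}/E)$ has nilpotency class at most $2$ and exponent dividing $p^2$.

\begin{thm}\label{T3}
(1) If $\Gal(\tilde k_1^{[p]}/k_1)\simeq\Gal(\tilde k_2^{[p]}/k_2)$ for one prime $p$, then $k_1\simeq k_2$.

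(2) Let $m\ge0$. For every open homomorphism
\[
\Gal(L(\tilde k_1)/k_1)\longrightarrow\Gal(L^{(m+2)}(\tilde k_2)/k_2),
\]
the resulting map to $\Gal(L^{(m)}(\tilde k_2)/k_2)$ is induced by a field embedding.

(3) There are non-isomorphic number fields $k_1$ and $k_2$ such that
\[
\Gal(L^{(1)}(\tilde k_1)/k_1)\simeq\Gal(L^{(1)}(\tilde k_2)/k_2).
\]
\end{thm}

Theorems \ref{T1}--\ref{T3} are unconditional. The best possible statement would allow any open homomorphism, any $\Omega_1$, and a single prime $p$. We obtain it only under the weak $p$-adic Schanuel conjecture:
\begin{itemize}
\item[$(\mathrm S_p)$] $p$-adic logarithms of algebraic numbers which are linearly independent over $\Q$ are algebraically independent over $\Q$.
\end{itemize}
A proof of $(\mathrm S_p)$ has been announced by OpenAI, as reported in \cite{Shi}. We have not checked that proof, and we keep $(\mathrm S_p)$ as a hypothesis.

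\begin{thm}\label{T4}
Assume $(\mathrm S_p)$. Let $\Omega_i/k_i$ be Galois extensions such that $\Omega_2$ is $p$-saturated. Then every open homomorphism $\Gal(\Omega_1/k_1)\to\Gal(\Omega_2/k_2)$ is induced by a unique field embedding.
\end{thm}

Our proofs do not use Theorems A, B or C.

\section{Local correspondence}
All algebraic extensions of $\Q$ are taken in $\Qb$, and $G_F$ is the absolute Galois group of $F$. Primes are non-archimedean. For a prime $w$ of $\Qb$, we denote by $D_w\supseteq I_w\supseteq P_w$ its decomposition, inertia and wild inertia groups in $G_\Q$. A prime $v$ of a number field $F$ has \emph{degree one} if $F_v=\Q_q$, where $v\mid q$. We put $\Gamma=\Gal(\tilde\Q/\Q)$ and $H^i(G)=H^i(G,\F_p)$.

In this section and the next, we fix a prime number $p$, a number field $k$, and Galois extensions $E$ and $\Omega$ of $k$ with
\begin{equation}\label{setting}
\mu_\infty\subseteq E,\qquad E^{[p]}\subseteq\Omega\subseteq L_p(E).
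\end{equation}
For instance, $E=\Omega$ may be any $p$-saturated Galois extension of $k$. Let $\mathcal F$ be the set of number fields $F$ with $k(\mu_{2p})\subseteq F\subseteq E$. These fields are totally imaginary. For $F\in\mathcal F$ we put
\[
W_F:=H^1(\Gal(\Omega/F))\subseteq H^1(G_F).
\]
We write $x_v\in H^1(G_{F_v})$ for the localization of $x\in H^1(G_F)$ at a prime $v$.

The aim of this section is the following proposition.

\begin{prop}\label{local}
Let $F\in\mathcal F$. Let $D$ be the absolute Galois group of a finite extension of $\Q_q$ containing $\mu_{2p}$, where $q\ne p$. Let $\phi:D\to\Gal(\Omega/F)$ be a homomorphism such that $\lambda:=\phi^*:W_F\to H^1(D)$ is surjective. Then there is a unique prime $v$ of $F$ such that
\[
x\in W_F,\ x_v=0\ \Longrightarrow\ \lambda(x)=0.
\]
\end{prop}

We call $v$ the \emph{centre} of $\lambda$. Detecting primes by the Hasse principle for the Brauer group is Neukirch's idea (see \cite[Chapter XII]{NSW}, and \cite{KS} for a recent variant). The use of two-step nilpotent quotients to detect valuations is familiar from Bogomolov's work \cite{Bog}.

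Let $\mathcal D_v$ be the decomposition group in $\Gal(E/F)$ of a prime above $v$, and put $W_v=H^1(\mathcal D_v)\subseteq H^1(G_{F_v})$. Since $\mu_\infty\subseteq E$, the unramified quotient $\hat\Z$ of $G_{F_v}$ is a quotient of $\mathcal D_v$, and an extension of $E$ is unramified if and only if all primes split completely in it. Hence \eqref{setting} gives
\[
W_F=\{x\in H^1(G_F)\mid x_v\in W_v\text{ for all }v\}.
\]
If $v$ has degree one, then $W_v=H^1(G_{F_v})$ by the local Kronecker--Weber theorem.

Fix an isomorphism $\F_p\simeq\mu_p$, and let $\langle\ ,\ \rangle_v$ be the cup product pairing on $H^1(G_{F_v})$. Let $\mathbb H$ be the restricted product of the groups $H^1(G_{F_v})$ with respect to their unramified subgroups. By Poitou--Tate duality \cite[(8.6.10)]{NSW}, $\mathbb H$ is self-dual under $\sum_v\langle\ ,\ \rangle_v$, and $H^1(G_F)$ is a discrete subgroup equal to its own annihilator.

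\begin{lem}\label{approx}
(1) Let $T$ be a finite set of primes and $\xi\in\mathbb H$. There is $z\in H^1(G_F)$ with $z_v=\xi_v$ for $v\in T$ and $z_v-\xi_v\in W_v$ for all $v$. In particular, $W_F\to\prod_{v\in T}W_v$ is surjective.

(2) If $\xi\in\mathbb H$ is orthogonal to $W_F$, there is a unique $z\in H^1(G_F)$ such that $z_v-\xi_v$ is orthogonal to $W_v$ for all $v$.
\end{lem}
\begin{proof}
Let $\mathbb W_T\subseteq\mathbb H$ consist of the elements whose components lie in $W_v$ for all $v$ and vanish on $T$. It is open, so $H^1(G_F)+\mathbb W_T$ is closed. The annihilator of this sum consists of global characters vanishing at almost all primes of degree one, so it is zero by the Chebotarev density theorem. This proves (1).

Taking $T=\emptyset$, we get an isomorphism of topological groups $\mathbb W_\emptyset/W_F\simeq\mathbb H/H^1(G_F)$. In (2), $\xi$ defines a character of the left side, and the dual of the right side is $H^1(G_F)$. This proves (2).
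\end{proof}

\begin{lem}\label{hasse}
Let $x_i,y_i\in W_F$ ($1\le i\le n$). If $\sum_ix_{i,v}\cup y_{i,v}=0$ in $H^2(\mathcal D_v)$ for every $v$, then $\sum_ix_i\cup y_i=0$ in $H^2(\Gal(\Omega/F))$.
\end{lem}
\begin{proof}
By the Hasse principle for the Brauer group, there is a continuous function $f:G_F\to\F_p$ with
\begin{equation}\label{cochain}
f(st)=f(s)+f(t)-\sum_ix_i(s)y_i(t).
\end{equation}
Then $\rho=((x_i),(y_i),f)$ is a homomorphism from $G_F$ to a central extension of $\F_p^{2n}$ by $\F_p$. By assumption, \eqref{cochain} has a solution $f_v$ on each $\mathcal D_v$. Where $\rho$ is unramified, we take $f_v=f|_{G_{F_v}}$.

The differences $\xi_v=f|_{G_{F_v}}-f_v$ are characters, and almost all of them are zero. Take $z$ as in Lemma \ref{approx}(1) and replace $f$ by $f-z$. Now $\rho|_{G_{F_v}}$ factors through $\mathcal D_v$ for every $v$. So $\rho|_{G_E}$ defines an unramified extension of $E$, and this extension lies in $E^{[p]}\subseteq\Omega$. Hence $f$ factors through $\Gal(\Omega/F)$.
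\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The space $H^1(D)$ has dimension $2$. Its cup product, with values in $H^2(D)\simeq\F_p$, is non-degenerate, and it is alternating because the local field contains $\mu_{2p}$. Hence
\[
\omega(x,y):=\lambda(x)\cup\lambda(y)
\]
is an alternating form on $W_F$ whose radical $R=\ker\lambda$ has codimension $2$.

The cup product of two unramified characters vanishes in $H^2(\mathcal D_v)$, since $H^2(\hat\Z)=0$. So the local cup products define a map $W_F\otimes W_F\to\bigoplus_vH^2(\mathcal D_v)$. By Lemma \ref{hasse}, $\omega$ vanishes on its kernel. Extending the resulting linear form from the image to the whole direct sum, we obtain
\begin{equation}\label{sum}
\omega(x,y)=\sum_v\omega_v(x_v,y_v),
\end{equation}
where $\omega_v$ is a skew-symmetric form on $W_v$ which vanishes on pairs of unramified characters.

Let $x\in R$. Choose $\xi_v\in H^1(G_{F_v})$ with $\langle\xi_v,y\rangle_v=\omega_v(x_v,y)$ for all $y\in W_v$. If $v\nmid p$ and $x_v$ is unramified, then $\xi_v$ is orthogonal to the unramified characters, so it is unramified. Thus $\xi\in\mathbb H$, and $\xi$ is orthogonal to $W_F$ by \eqref{sum}. By Lemma \ref{approx}(2), there is a unique $x^*\in H^1(G_F)$ with
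\[
\langle x^*_v,y\rangle_v=\omega_v(x_v,y)\qquad\text{for all $v$ and all }y\in W_v.
\]
The map $x\mapsto x^*$ is linear. At a prime of degree one, $x_v=0$ implies $x_v^*=0$. By the Chebotarev density theorem, $x^*\in\F_px$. As this holds for all $x\in R$, there is $c\in\F_p$ with $x^*=cx$ for all $x\in R$.

Replace each $\omega_v$ by $\omega_v-c\langle\ ,\ \rangle_v$. By the reciprocity law, \eqref{sum} remains true, and now $R$ maps into the radical of every $\omega_v$. By Lemma \ref{approx}(1), the map
\[
W_F/R\longrightarrow\prod_{v\in T}W_v/\mathrm{rad}(\omega_v)
\]
is surjective for every finite $T$. Therefore $\sum_v\mathrm{rank}\,\omega_v\le2$. Since $\omega$ is alternating, \eqref{sum} and the same surjectivity show that each $\omega_v$ is alternating, and so has even rank. Hence exactly one $\omega_v$ is non-zero, and this $v$ has the required property.

If two distinct primes had this property, the kernels of the two localization maps would span $W_F$ by Lemma \ref{approx}(1), and $\lambda$ would be zero.
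\end{proof}

\begin{rem}\label{compat}
Let $F\subseteq F'$ in $\mathcal F$, and let $D'\subseteq D$ be an open subgroup of index prime to $p$ with $\phi(D')\subseteq\Gal(\Omega/F')$. The restriction $H^1(D)\to H^1(D')$ is injective, hence bijective. So $W_{F'}\to H^1(D')$ is surjective, and by uniqueness its centre lies above the centre of $\lambda$.
\end{rem}

\section{Construction of field embeddings}
Let $k_1$ be a number field and $\varphi:G_{k_1}\to\Gal(\Omega/k)$ a homomorphism. We call a finite Galois extension $N/\Q$ \emph{adapted} to $F\in\mathcal F$ if $k_1F\subseteq N$ and $\varphi(G_N)\subseteq\Gal(\Omega/F)$. We say that a prime $w$ of $\Qb$ is \emph{split in $N$} if $D_w\subseteq G_N$. If $N$ is adapted to $F$, such a prime has residue characteristic $q\equiv1\pmod{2p}$, and $\varphi$ gives a map
\[
\lambda_{F,w}:W_F\longrightarrow H^1(D_w).
\]
Put $F_0=k(\mu_{2p})$, and consider the following condition.
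\begin{itemize}
\item[(L)] There is a field $N_0$ adapted to $F_0$ such that, for every $w$ split in $N_0$, the map $\lambda_{F_0,w}$ is surjective and its centre has the same residue characteristic as $w$.
\end{itemize}
The next proposition takes the place of the argument by arithmetical equivalence in \cite{Uch79} and \cite{Oza}.

\begin{prop}\label{global}
If (L) holds, there is an embedding $\tau:E\to\Qb$ with $g\circ\tau=\tau\circ\varphi(g)|_E$ for all $g\in G_{k_1}$. It is unique if $E=\Omega$.
\end{prop}
\begin{proof}
Let $F\in\mathcal F$ be Galois over $k$. For $x\in W_F$ and an embedding $\tau:F\to\Qb$, define a character of $G_{\tau(F)}$ by $x^\tau(u)=x(\tilde\tau^{-1}u\tilde\tau)$, where $\tilde\tau\in G_\Q$ is any extension of $\tau$. Choose $N\supseteq N_0$ adapted to $F$. For $b\in\F_p$, put
\[
U(\tau,b)=\{u\in G_N\mid x(\varphi(u))=b\,x^\tau(u)\text{ for all }x\in W_F\}.
\]
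These are finitely many closed subgroups of $G_N$.

We first show that they cover $G_N$. Let $u\in G_N$. As there are only finitely many pairs $(\tau,b)$, it suffices to find, for each finite subspace $V\subseteq W_F$, a pair which works for all $x\in V$. The characters $x\circ\varphi$ and $x^\tau$ of $G_N$, for all $x\in V$ and all $\tau$, factor through $\Gal(N'/N)$ for some finite Galois extension $N'/\Q$. Choose $w$ unramified in $N'$ with Frobenius element $u|_{N'}$. Then $w$ is split in $N$. By (L) and Remark \ref{compat}, $\lambda_{F,w}$ is surjective and its centre has the same residue characteristic as $w$. So the centre is the pull-back of $w$ by some embedding $\tau$ of $F$. For $x\in V$, the equality $x^\tau(u)=0$ therefore implies $x(\varphi(u))=0$. Hence the second linear form on $V$ is a multiple of the first, as required.

It follows that some $U(\tau,b)$ has an interior point, and so is open. Every open subgroup of $G_N$ contains some $D_w$, and $\lambda_{F,w}\ne0$. Hence $b\ne0$.

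Suppose that $U(\tau',b')$ is also open, and take $w$ with $D_w\subseteq U(\tau,b)\cap U(\tau',b')$. The rational prime below $w$ splits completely in $F$. If $\tau\ne\tau'$, the pull-backs of $w$ by $\tau$ and $\tau'$ are therefore distinct. Lemma \ref{approx}(1) gives $x\in W_F$ which is non-zero at the first and zero at the second. This contradicts $bx^\tau=b'x^{\tau'}$ on $D_w$. We have shown that there is exactly one embedding $\tau_F$ such that $U(\tau_F,b)$ is open for some $b$. It does not depend on $N$.

Let $g\in G_{k_1}$, and let $\gamma\in G_k$ lift $\varphi(g)$. For $x\in W_F$, the character $x'(s)=x(\gamma s\gamma^{-1})$ lies in $W_F$. If $g^{-1}ug\in U(\tau_F,b)$, then
\[
x(\varphi(u))=x'(\varphi(g^{-1}ug))=b\,(x')^{\tau_F}(g^{-1}ug)=b\,x^{g\tau_F\gamma^{-1}}(u).
\]
By uniqueness, $g\circ\tau_F=\tau_F\circ\varphi(g)|_F$. For $F\subseteq F'$, restriction maps $W_F$ into $W_{F'}$, so uniqueness also gives $\tau_{F'}|_F=\tau_F$. The $\tau_F$ therefore define the required embedding of $E$.

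If $E=\Omega$, any embedding $\tau$ as in the statement satisfies $x\circ\varphi=x^{\tau|_F}$ on $G_N$ for all $x\in W_F$. Hence $\tau|_F=\tau_F$ for every $F$.
\end{proof}

We now give two criteria for (L). Both use the Grunwald--Wang theorem for prime exponent, which says that $H^1(\Gamma)=H^1(G_\Q)\to\prod_{q\in T}H^1(G_{\Q_q})$ is surjective for every finite set $T$.

\begin{prop}\label{isom}
If $\varphi$ is surjective and $\ker\varphi$ acts trivially on $\mu_\infty$, then (L) holds.
\end{prop}
\begin{proof}
There is a homomorphism $\pi:\Gal(\Omega/k)\to\Gamma$ with $\pi(\varphi(g))=g|_{\tilde\Q}$. Let $N_0$ be adapted to $F_0$, and let $w\mid q$ be split in $N_0$. For $\psi\in H^1(\Gamma)$ we have $\lambda_{F_0,w}(\psi\circ\pi)=\psi|_{D_w}$. So $\lambda_{F_0,w}$ is surjective. Let $v_0$ be its centre.

Let $K$ be the maximal abelian pro-$q$ extension of $F_0$ in $\Omega$. It lies in $E$, because $\Gal(\Omega/E)$ is pro-$p$. Let $F/F_0$ be a finite subextension of $K/F_0$. The group $D'=D_w\cap\varphi^{-1}(\Gal(\Omega/F))$ is normal in $D_w$, of $q$-power index. By Remark \ref{compat}, the map $W_F\to H^1(D')$ has a centre $v$ above $v_0$. The kernel of this map is stable under conjugation by $\varphi(D_w)$, so $\varphi(D_w)$ fixes $v$ by the uniqueness of the centre. Letting $F$ vary, we see that the image of $\varphi(D_w)$ in $\Gal(K/F_0)$ lies in the decomposition group of $v_0$.

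On $\Gal(\Omega/F_0)$, the pro-$q$ component of $\pi$ factors through $\Gal(K/F_0)$. It maps $\varphi(D_w)$ onto the pro-$q$ part of $\Gal(\Q_q(\mu_\infty)/\Q_q)$, which is $\Z_q^2$. So the decomposition group of $v_0$ in $\Gal(K/F_0)$ has $\Z_q$-rank at least $2$. By local class field theory, $v_0\mid q$.
\end{proof}

Let $\theta:G_{k_1}\to\Gamma$ be the map $g\mapsto\varphi(g)|_{\tilde\Q}$. We say that a prime number $l$ is \emph{$p$-preserved} by $\theta$ if $l$ splits completely in $k_1$ and there is $w\mid l$ such that
\[
\psi\in H^1(\Gamma,\F_p),\ \psi(D_w)=0\ \Longrightarrow\ \psi(\theta(D_w))=0.
\]

\begin{prop}\label{density}
If $\theta$ is open and the $p$-preserved primes have upper Dirichlet density $d>0$, then (L) holds.
\end{prop}
\begin{proof}
Let $N$ be the Galois closure of $k_1$ over $\Q$. For a finite subspace $V\subseteq H^1(\Gamma)$, let $Z_V$ be the set of $u\in G_N$ for which there is $a\in\F_p$ with $\psi(\theta(u))=a\psi(u)$ for all $\psi\in V$. This set is open, closed, and stable under conjugation by $G_N$. It contains a Frobenius element above every $p$-preserved prime at which $V$ is unramified. By the Chebotarev density theorem, the union of its $G_\Q$-conjugates has Haar measure at least $d$. Thus $Z_V$ has measure at least $d/[N:\Q]$.

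Exhausting $H^1(\Gamma)$ by an increasing sequence of finite subspaces, we find that $\bigcap_VZ_V$ has positive measure. This intersection is the union of the closed subgroups
\[
U_a=\{u\in G_N\mid\psi(\theta(u))=a\psi(u)\text{ for all }\psi\in H^1(\Gamma)\}\qquad(a\in\F_p).
\]
So some $U_a$ has positive measure and is open. Since $\theta$ is open and $H^1(\Gamma)$ is infinite, $a\ne0$.

Choose $N_0$ adapted to $F_0$ with $G_{N_0}\subseteq U_a$, and let $w\mid q$ be split in $N_0$. Then $\lambda_{F_0,w}(\psi)=a\psi|_{D_w}$ for $\psi\in H^1(\Gamma)$, so $\lambda_{F_0,w}$ is surjective. For every prime $q'\ne q$, some $\psi$ vanishes at $q'$ and not at $q$. Hence the centre does not lie above $q'$.
\end{proof}

\section{Open homomorphisms and $\Z_l$-extensions}
In this section we produce preserved primes. The use of $\Z_l$-extensions in the study of open homomorphisms goes back to Uchida \cite{Uch81}.

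\begin{prop}\label{tame}
Let $l$ split completely in $k_1$, and let $M$ be the maximal unramified abelian pro-$l$ extension of $\tilde\Q$. Let $\varphi:G_{k_1}\to\Gal(M/\Q)$ be an open homomorphism which is trivial on $P_w\cap G_{\tilde k_1}$ for all $w\mid l$. Then $l$ is $p$-preserved by the induced map $\theta:G_{k_1}\to\Gamma$, for every odd prime $p\ge[k_1:\Q]$.
\end{prop}

For a profinite group $U$, we write $\Hom(U,\Qb_l)$ for $\Hom(U,\Q_l)\otimes\Qb_l$.

\begin{lem}\label{eigen}
Let $F'/F$ be a cyclic extension of number fields in $L_l(\tilde\Q)$, and let $\eta:\Gal(F'/F)\to\Qb_l^\times$ be a faithful character. Suppose that exactly $s$ primes of $F$ above $l$, and exactly $s_\infty$ archimedean places of $F$, split completely in $F'$. Then the space of $x\in\Hom(\Gal(L_l(\tilde\Q)/F'),\Qb_l)$ satisfying
\[
x(t^{-1}ut)=\eta(t)x(u)\qquad\text{for all }t\in\Gal(L_l(\tilde\Q)/F)
\]
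has dimension at least $s-s_\infty$.
\end{lem}
\begin{proof}
Let $v$ run over the primes of $F'$ above $l$. The homomorphisms $\log_l\circ N_{F'_v/\Q_l}$ on $\prod_v\mathcal O_v^\times$ span a permutation representation of $\Gal(F'/F)$, in which $\eta$ has multiplicity $s$. By Dirichlet's unit theorem, $\eta$ has multiplicity at most $s_\infty$ in $\Hom(\mathcal O_{F'}^\times,\Qb_l)$. So the $\eta$-eigenvectors which vanish on $\mathcal O_{F'}^\times$ form a space of dimension at least $s-s_\infty$.

By class field theory, each of them comes from a unique $x\in\Hom(G_{F'},\Qb_l)$. This $x$ is unramified outside $l$, and on each inertia group above $l$ it is a multiple of the logarithm of the $l$-adic cyclotomic character. It therefore defines an unramified pro-$l$ extension of $F'(\mu_\infty)$, and such an extension lies in $L_l(\tilde\Q)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tame}]
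Let $\eta:\Gamma\to\Qb_l^\times$ be an odd character of finite order which is trivial on the decomposition group of $l$. We claim that $\eta(\theta(D_w))=1$ for some $w\mid l$.

Let $F'$ be the field cut out by $\eta$. Lemma \ref{eigen}, with $F=\Q$, $s=1$ and $s_\infty=0$, gives an $\eta$-eigenvector $x\ne0$. It factors through $\Gal(M/F')$. Put $G_K=\ker(\eta\circ\theta)$ and $y=x\circ\varphi\in\Hom(G_K,\Qb_l)$. As $\varphi$ is open, $y\ne0$. Since $y$ is unramified outside $l$ and ray class groups are finite, $y$ is wildly ramified at some $w\mid l$. Choose $u\in P_w\cap G_K$ with $y(u)\ne0$. For $g\in D_w\subseteq G_{k_1}$, the commutator $g^{-1}ugu^{-1}$ lies in $P_w\cap G_{\tilde k_1}\subseteq\ker\varphi$. Hence
\[
y(u)=y(g^{-1}ug)=\eta(\theta(g))\,y(u),
\]
which proves the claim.

Let $V\subseteq H^1(\Gamma,\F_p)$ be the space of characters vanishing at $l$. Let $\eta_0$ be the character of an imaginary quadratic field in which $l$ splits, and let $\zeta\in\Qb_l$ be a primitive $p$-th root of unity. For $\psi\in V$, the claim applied to $\eta_0\zeta^\psi$ shows that $\psi(\theta(D_w))=0$ for some $w\mid l$. The group $\theta(D_w)$ depends only on the prime of $k_1$ below $w$. So $V$ is the union of at most $[k_1:\Q]\le p$ subspaces $\{\psi\in V\mid\psi(\theta(D_w))=0\}$. A vector space over $\F_p$ is not a union of $p$ proper subspaces, so one of them is $V$.
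\end{proof}

\section{Open homomorphisms and $p$-adic logarithms}
This section is used only for Theorem \ref{T4}. Put $\Omega_0=L_p(\tilde\Q)$ and $\Pi=\Gal(\Omega_0/\Q)$. For a number field $F\subseteq\Omega_0$, put $\Pi_F=\Gal(\Omega_0/F)$. We fix an embedding $\Qb\subseteq\Qb_p$.

\begin{prop}\label{wild}
Assume $(\mathrm S_p)$. Let $k$ be a number field and $\varphi:G_k\to\Pi$ an open homomorphism. Suppose that $\mu_{2p}\subseteq k$ and that $\varphi(G_k)$ fixes $\mu_{2p}$. Then almost every prime number which splits completely in $k$ is $p$-preserved by the induced map $G_k\to\Gamma$.
\end{prop}

We first show that $\varphi$ does not kill Frobenius elements. The reduction of such a statement to the non-vanishing of an average, used in Lemma \ref{frob}, is taken from \cite[\S3]{OAI}. We then compare residue characteristics by algebraic independence, as Shimizu \cite{Shi}, adapting an idea of Takahashi, does for isomorphisms of maximal pro-$p$ Galois groups.

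For a profinite group $G$, put $X(G)=\varinjlim_U\Hom(U,\Qb_p)$, where $U$ runs over the open subgroups. The transition maps are injective. The group $G$ acts by $(tx)(u)=x(t^{-1}ut)$, and $X(G)^U=\Hom(U,\Qb_p)$ by transfer. Since $\varphi$ is open, $\varphi^*:X(\Pi)\to X(G_\Q)$ is injective.

The \emph{support} of a character of $\Pi_F$ will mean the set of primes of $F$ above $p$ at which its localization is non-zero.

\begin{lem}\label{support}
Let $F\subseteq\Omega_0$ be a totally imaginary number field and $\gamma\in\Pi_F$. The group $Y=\{\psi\in\Hom(\Pi_F,\Q_p/\Z_p)\mid\psi(\gamma)=0\}$ is generated by characters whose support has at most two elements.
\end{lem}
\begin{proof}
Let $\psi\in Y$ have order $m$, and let $v\mid p$. We regard $\psi_v$ as a character of $F_v^\times$. Put $A=\mathcal O_F[1/p]^\times$. By Chevalley's theorem \cite[Th\'eor\`eme 1]{Che}, used as in \cite[Lemma 2]{Oza}, there is a finite set $R$ of primes of degree one, not above $p$, such that every element of $A$ congruent to $1$ modulo all primes of $R$ is an $m$-th power. So there is a character $\rho:\prod_{\mathfrak r\in R}(\mathcal O_F/\mathfrak r)^\times\to\Q_p/\Z_p$ equal to $-\psi_v$ on $A$.

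Now $\psi_v+\rho$ is a character of the group of id\`eles which are units at all primes not above $p$, and it vanishes on $A$. Extend it to the id\`ele class group. The resulting character of $G_F$ agrees with $\psi$ at $v$, vanishes at the other primes above $p$, and is unramified outside $R\cup\{v\}$. It becomes unramified over $\Omega_0$, so it factors through $\Pi_F$.

Doing this for each $v\mid p$, we can write $\psi=\sum_{j=1}^r\psi_j$, where each $\psi_j$ has at most one prime in its support. We may assume that $\psi_1(\gamma)$ has the largest order among the $\psi_j(\gamma)$, so that $\psi_j(\gamma)=n_j\psi_1(\gamma)$ with $n_j\in\Z$. Then
\[
\psi=\sum_j(\psi_j-n_j\psi_1)+\Bigl(\sum_jn_j\Bigr)\psi_1,
\]
and every term lies in $Y$.
\end{proof}

\begin{lem}\label{average}
For every $\delta\in G_\Q$ there is $x\in X(\Pi)$ such that the average of $\varphi^*x$ over $C:=\overline{\langle\delta\rangle}$ is non-zero.
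\end{lem}
\begin{proof}
Let $K$ be an imaginary quadratic field in which $p$ splits. Choose $f\ge1$ such that $\delta^f\in G_k$ and $\gamma:=\varphi(\delta^f)\in\Pi_K$. Let $\mathcal C$ be the set of number fields $F$ with $K\subseteq F\subseteq\Omega_0$, $\gamma\in\Pi_F$, and
\[
e(F):=\#\{\text{primes of $F$ above }p\}-\tfrac12[F:\Q]\ \ge\ 4f.
\]
Infinitely many elements of $H^1(\Gamma)$ vanish both at $p$ and on $\gamma$. Adjoining to $K$ enough of the corresponding fields, we see that $\mathcal C\ne\emptyset$.

For $F\in\mathcal C$, put $X_F=\{x\in\Hom(\Pi_F,\Qb_p)\mid x(\gamma)=0\}$, and let $C_F$ be the pointwise stabilizer of $\varphi^*X_F$ in $C$. It contains $\delta^f$, so its index divides $f$. Fix $F\in\mathcal C$ for which this index is largest.

Choose a finite Galois extension $M/\Q$ containing $k$, with $\varphi(G_M)\subseteq\Pi_F$. Let $Y$ be as in Lemma \ref{support}. For $\psi\in Y$, put $\psi'=\psi\circ\varphi|_{G_M}$. This character of $G_M$ is fixed by $\delta^f$. Let $J$ be the set of $i$ with $0<i<f$ and $\delta^i\notin C_F$. For $i\in J$, put $d_i(\psi)=\delta^i\psi'-\psi'$.

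For $i\in J$, some $\Z_p$-valued $x\in X_F$ satisfies $\delta^i\varphi^*x\ne\varphi^*x$. The characters $p^{-n}x\bmod\Z_p$ show that $d_i(Y)$ has infinite exponent. By Lemma \ref{support}, there is $\psi_i\in Y$ with at most two primes in its support such that $d_i(\psi_i)$ has order at least $f$. In the finite group generated by all the $\psi_i$, each $\ker d_i$ has index at least $f$, and $\#J<f$. So this group contains an element $\psi$ with $d_i(\psi)\ne0$ for all $i\in J$. The support of $\psi$ has at most $2f$ elements, and
\begin{equation}\label{moved}
t\psi'\ne\psi'\qquad\text{for all }t\in C\setminus C_F.
\end{equation}

Let $F'/F$ be the extension cut out by $\psi$. Either $F'=F$, or
\[
e(F')\ge[F':F]\,(e(F)-2f)\ge4f.
\]
Thus $F'\in\mathcal C$. Since $X_F\subseteq X_{F'}$, the choice of $F$ gives $C_{F'}=C_F$. Identify $\Q_p/\Z_p$ with $\mu_{p^\infty}\subseteq\Qb_p^\times$. By Lemma \ref{eigen}, the $\psi$-eigenspace in $\Hom(\Pi_{F'},\Qb_p)$ has dimension at least $e(F)-2f\ge2$. So it contains a non-zero $x\in X_{F'}$.

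The element $\varphi^*x$ is fixed by $C_F$. For $t\in C$, the element $t\varphi^*x$ is an eigenvector of $G_M$ with character $t\psi'$. By \eqref{moved}, the $\psi'$-component of $\sum_{t\in C/C_F}t\varphi^*x$ is $\varphi^*x\ne0$.
\end{proof}

We recall a formula from class field theory. Let $M$ be a number field and $y\in\Hom(G_M,\Qb_p)$. Then $y$ is unramified outside $p$, and there are constants $c_\sigma\in\Qb_p$, indexed by the embeddings $\sigma:M\to\Qb$, such that
\begin{equation}\label{cft}
h\,y(\Frob_{\mathfrak q})=\sum_\sigma c_\sigma\log_p\sigma(\alpha)\qquad\text{if }\mathfrak q\nmid p,\ h\ge1,\ \mathfrak q^h=(\alpha).
\end{equation}
If $y\ne0$, they are not all zero.

\begin{lem}\label{frob}
Assume $(\mathrm S_p)$. There is a finite set $T\ni p$ of prime numbers with the following property. For every $w$ not above $T$, there is $x\in X(\Pi)$ such that $\varphi^*x$ has non-zero image in $X(D_w)$.
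\end{lem}
\begin{proof}
Otherwise there is a sequence of primes $w_j$, above distinct prime numbers, such that $\varphi^*X(\Pi)$ maps to zero in each $X(D_{w_j})$. We may assume that Frobenius elements $\delta_j\in D_{w_j}$ converge to some $\delta\in G_\Q$. Take $x$ as in Lemma \ref{average}, and a finite Galois extension $N/\Q$ such that $\varphi^*x$ is defined on $G_N$. Let $M$ be the fixed field of $\delta$ in $N$, and put $r=[N:M]$. Then $y=\sum_{i=0}^{r-1}\delta^i\varphi^*x$ is a non-zero element of $\Hom(G_M,\Qb_p)$.

For large $j$, the prime $w_j$ is unramified in $N$, does not lie above $p$, and satisfies $\delta_j|_N=\delta|_N$. The prime $\mathfrak q_j$ of $M$ below $w_j$ then has degree one, and
\[
r\,y(\Frob_{\mathfrak q_j})=y(\delta_j^r)=\sum_{i=0}^{r-1}(\delta_j^i\varphi^*x)(\delta_j^r)=r\,(\varphi^*x)(\delta_j^r)=0.
\]
Take $[M:\Q]$ such primes, and write $\mathfrak q_j^h=(\alpha_j)$. As the $\mathfrak q_j$ have degree one, the algebraic integers $\sigma(\alpha_j)$ are pairwise coprime non-units, and they are prime to $p$. Their logarithms are therefore linearly independent over $\Q$. By $(\mathrm S_p)$, the square matrix $(\log_p\sigma(\alpha_j))$ is invertible. Then \eqref{cft} gives $y=0$, a contradiction.
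\end{proof}

\begin{proof}[Proof of Proposition \ref{wild}]
For a prime $l\equiv1\pmod{2p}$, let $\psi_l\in H^1(\Gamma)$ be a character of conductor $l$. The pull-back $H^1(\Gamma)\to H^1(G_k)$ by $\varphi$ has finite kernel, and only finitely many elements of $H^1(G_k)$ are unramified outside the set $T$ of Lemma \ref{frob}. So for almost all such $l$ we can choose a prime $w=w(l)$, above some $q=q(l)\notin T$, at which $\psi_l\circ\varphi$ is ramified. Let $S$ be a $p$-Sylow subgroup of $D_w\cap G_k$, and put $J=S\cap I_w$ and $H=\varphi(S)$. Then $J\simeq S/J\simeq\Z_p$, and $[S,S]$ is open in $J$.

\emph{Step 1. The group $H$ is infinite and lies in a decomposition group above $l$.}
By Lemma \ref{frob}, some $\varphi^*x$ is non-zero in $X(S)$. It is zero in $X(J)$, since $q\ne p$. Hence $H/\varphi(J)\simeq\Z_p$. So the image of $H^1(H)$ in the two-dimensional space $H^1(S)$ contains the unramified characters. It also contains the ramified character $\psi_l\circ\varphi$, so it is all of $H^1(S)$.

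We apply Proposition \ref{local} with base field $\Q$ and $E=\Omega=\Omega_0$. Let $F$ run over the number fields with $\mu_{2p}\subseteq F\subseteq\Omega_0^H$, so that $H^1(H)=\varinjlim W_F$. The group $D_F=D_w\cap\varphi^{-1}(\Pi_F)$ has $S$ as a $p$-Sylow subgroup, and $H^1(D_F)\simeq H^1(S)$. For large $F$, the map $W_F\to H^1(D_F)$ is therefore surjective. By Remark \ref{compat}, the centres of these maps are compatible. Let $\mathcal D\subseteq\Pi$ be the decomposition group of a prime above all of them.

An element of $H^1(H)$ vanishing on $H\cap\mathcal D$ extends, for large $F$, to an element of $W_F$ vanishing on $\Pi_F\cap\mathcal D$. By the definition of the centre, it vanishes on $H$. Since $H$ is pro-$p$, this proves $H\subseteq\mathcal D$.

The group $\mathcal D$ injects into $\Gamma$, so it is abelian. Hence $\varphi(J)$ is finite, and it lies in the inertia subgroup of $\mathcal D$ because $\hat\Z$ is torsion-free. As $\psi_l(\varphi(J))\ne0$, the group $\mathcal D$ belongs to a prime above $l$. This completes Step 1. It also shows that $\psi_{l'}\circ\varphi$ is unramified at $w$ for $l'\ne l$. So the map $l\mapsto q(l)$ has finite fibres.

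\emph{Step 2. We have $q(l)=l$ for almost all $l$.}
Suppose not. Put $n=[k:\Q]$ and $m=2n+1$. We can choose distinct $l_1,\dots,l_m$ such that no $q(l_j)$ belongs to $\{l_1,\dots,l_m\}$. Write $w_j,S_j,H_j,\mathcal D_j$ for the objects attached to $l_j$. Let $s_j\in S_j$ lift the $p$-component of the Frobenius element of $k$ at $w_j$. Modulo inertia, $\varphi(s_j)$ is the $a_j$-th power of the Frobenius element of $\mathcal D_j$, for some $a_j\in\Z_p\subseteq\hat\Z$. Since $H_j$ is infinite and the $p$-part of the inertia subgroup of $\mathcal D_j$ is finite, $a_j\ne0$.

Choose distinct imaginary quadratic fields $K_1,\dots,K_{m+1}$ in which $p$ and all the $l_j$ split. Let $h$ be a common multiple of their class numbers. Let $x_i\in\Hom(G_{K_i},\Qb_p)$ be the anticyclotomic character given by $h\,x_i(\Frob_{\mathfrak l})=\log_p(\beta/\bar\beta)$ for $\mathfrak l\nmid p$ and $\mathfrak l^h=(\beta)$. It factors through $\Pi_{K_i}$, because $p$ splits in $K_i$. We have $\mathcal D_j\subseteq\Pi_{K_i}$, and
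\begin{equation}\label{relation}
h\,x_i(\varphi(s_j))=a_j\log_p(\beta_{ij}/\bar\beta_{ij}),
\end{equation}
where $\beta_{ij}$ generates the $h$-th power of a prime of $K_i$ above $l_j$.

Let $\mathbb L$ be the field generated over $\Q$ by the $p$-adic logarithms of all algebraic numbers which are units above $p,l_1,\dots,l_m$. The character $x_i\circ\varphi$ is defined on $\varphi^{-1}(\Pi_{K_i})=G_{M_i}$, where $[M_i:\Q]\le2n$. Its value at $s_j$ is a rational multiple of its value at the Frobenius element of $M_i$ at $w_j$. Let $c_{i,\sigma}$ be its constants in \eqref{cft}. By \eqref{cft} and \eqref{relation}, all the numbers $\log_p(\beta_{ij}/\bar\beta_{ij})$ lie in the field generated over $\mathbb L$ by the $a_j$ and the $c_{i,\sigma}$. This field has transcendence degree over $\mathbb L$ at most
\[
m+2n(m+1)=m(m+1)-1.
\]

On the other hand, for fixed $j$ the divisors of the $\beta_{ij}/\bar\beta_{ij}$ in $K_1\cdots K_{m+1}$ are non-zero, lie above $l_j$, and are eigenvectors for distinct characters of the Galois group. So the $m(m+1)$ numbers $\beta_{ij}/\bar\beta_{ij}$ are multiplicatively independent modulo the numbers used to define $\mathbb L$. By $(\mathrm S_p)$, their logarithms are algebraically independent over $\mathbb L$. This contradiction completes Step 2.

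Finally, let $l$ split completely in $k$, with $q(l)=l$. If $\psi\in H^1(\Gamma)$ vanishes at $l$, then $\psi(H)=0$ by Step 1. So $\psi\circ\varphi$ vanishes on $S$, and hence on $D_w$. Thus $l$ is $p$-preserved.
\end{proof}

\section{Proofs of the theorems}
We compose each given homomorphism with the projection from $G_{k_1}$. An embedding furnished by Proposition \ref{global} takes its values in the fixed field of $\ker\varphi$, hence in the given extension of $k_1$.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Take $k=k_2$ and $E=\Omega=\Omega_2$. By Proposition \ref{global}, it is enough to verify (L) for one prime $p$ such that $\Omega_2$ is $p$-saturated.

In case (1), this is Proposition \ref{isom}. In case (2), $\theta$ is the restriction map. It is open, and every prime which splits completely in $k_1$ is $p$-preserved, so Proposition \ref{density} applies. In case (3), choose an odd $p\in\Sigma$ with $p\ge[k_1:\Q]$. For each $l\in\Sigma$ we have $L_l(\tilde\Q)\subseteq\Omega_2$, and $\varphi$ is trivial on $P_w\cap G_{\tilde k_1}$ for all $w\mid l$. So $l$ is $p$-preserved by Proposition \ref{tame}, and Proposition \ref{density} applies again.

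For the last assertion of Theorem \ref{T2}, apply (1) to $\varphi$ and to $\varphi^{-1}$. By uniqueness, the two embeddings are inverse to each other. Theorem \ref{T1} is case (3), with $\Sigma$ the set of all primes which split completely in $k_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Propositions \ref{isom} and \ref{global}, with $E=\tilde k_2$ and $\Omega=E^{[p]}$, give an embedding of $k_2$ into $k_1$. By symmetry, the two fields have the same degree.

(2) Choose an odd prime $p\ge[k_1:\Q]$. By Proposition \ref{tame}, all primes which split completely in $k_1$ are $p$-preserved. Apply Propositions \ref{density} and \ref{global} with $E=L^{(m)}(\tilde k_2)$ and $\Omega=E^{[p]}\subseteq L^{(m+2)}(\tilde k_2)$.

(3) Scott \cite{Sco} showed that $G=\mathrm{PSL}_2(\F_{29})$ has non-conjugate subgroups $H_1,H_2$ with $\Z[G/H_1]\simeq\Z[G/H_2]$ as $G$-modules. Following Prasad \cite{Pra}, take a Galois extension $N/\Q$ with group $G$ and put $k_i=N^{H_i}$. These two fields are not isomorphic. Since $G$ is simple and non-abelian, $\Delta:=G_{\tilde\Q}$ maps onto $G$, and $G_{k_i}$ maps onto $\Gamma$.

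After a change of sign, Scott's isomorphism respects the augmentations. We use it to identify both modules $\hat\Z[G/H_i]$ with a single module $M$. Let $m_i\in M$ correspond to the coset $H_i$. Let $I$ be the augmentation ideal of $\Lambda=\hat\Z[[G_\Q]]$. Put $A=(I\otimes M)_\Delta$ and $B=(\Lambda\otimes M)_\Delta$, the coinvariants for the diagonal action. As $\Lambda\otimes M$ is free over $\Lambda$, we have an exact sequence of profinite $\Gamma$-modules
\[
0\longrightarrow H_1(\Delta,M)\longrightarrow A\overset{\partial}{\longrightarrow}B\longrightarrow M_\Delta=\hat\Z\longrightarrow0.
\]
Let $b_i\in B$ be the class of $1\otimes m_i$, and put
\[
\mathcal G_i=\{(a,\gamma)\in A\rtimes\Gamma\mid\partial a=(\gamma-1)b_i\}.
\]
This is an extension of $\Gamma$ by $H_1(\Delta,M)$. Both $b_i$ map to $1\in\hat\Z$, so $b_1-b_2=\partial a_0$ for some $a_0\in A$. Conjugation by $a_0$ is an isomorphism $\mathcal G_1\simeq\mathcal G_2$ which is the identity on $H_1(\Delta,M)$.

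The map $g\mapsto((g-1)\otimes m_i,\ g|_{\tilde\Q})$ is a homomorphism $G_{k_i}\to\mathcal G_i$. On $G_{\tilde k_i}$ it induces the isomorphism $G_{\tilde k_i}^{\mathrm{ab}}\simeq H_1(\Delta,M)$ of Shapiro's lemma. So $\mathcal G_i$ is the Galois group over $k_i$ of the maximal abelian extension of $\tilde k_i$.

Let $R\subseteq H_1(\Delta,M)$ be the closed subgroup generated by the images of $H_1(\Delta\cap D_w,M)$ for all $w$. It does not depend on $i$. Decomposing $G/H_i$ into $(\Delta\cap D_w)$-orbits, we see that $R$ corresponds to the subgroup of $G_{\tilde k_i}^{\mathrm{ab}}$ generated by all decomposition groups. Over $\tilde k_i$ these are the inertia groups. Therefore
\[
\Gal(L^{(1)}(\tilde k_1)/k_1)\simeq\mathcal G_1/R\simeq\mathcal G_2/R\simeq\Gal(L^{(1)}(\tilde k_2)/k_2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Since $L_p(\tilde\Q)\subseteq\Omega_2$, the given map yields an open homomorphism $G_{k_1}\to\Pi$. Its restriction to $G_k$ satisfies the hypotheses of Proposition \ref{wild} for a suitable finite extension $k/k_1$. So the $p$-preserved primes have positive upper density. Propositions \ref{density} and \ref{global}, with $E=\Omega=\Omega_2$, complete the proof.
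\end{proof}

\section{Remarks}
1.\ \ By Theorem \ref{T1}, every open endomorphism of $\Gal(L(\tilde k)/k)$ is an automorphism. Openness cannot be dropped from Theorem \ref{T1}: the source has $\hat\Z$ as a quotient, so it maps onto every procyclic subgroup of the target.

\medskip

2.\ \ The embedding in Theorem \ref{T3}(2) need not be unique. For example, let $m=0$ and let $k/\Q$ be Galois with $k\cap\tilde\Q=\Q$. Then every element of $\Gal(\tilde k/\tilde\Q)$ induces the identity of $\Gal(\tilde k/k)$.

\medskip

3.\ \ We have not been able to prove Theorem \ref{T4} without $(\mathrm S_p)$. In Lemma \ref{frob} the hypothesis serves only to show that a non-zero $p$-adic additive character vanishes at finitely many primes of degree one. This also follows from the Waldschmidt--Masser theorem, as shown in \cite[\S3]{OAI}. The essential use of $(\mathrm S_p)$ is Step 2 in the proof of Proposition \ref{wild}, where both the exponents $a_j$ and the constants $c_{i,\sigma}$ are unknown.

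\end{document}
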